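\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Stochastic incompleteness with prescribed volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ar and Bessa showed that a geodesically complete Riemannian manifold can be stochastically incomplete although the volume of its balls divided by the area of their boundaries is not integrable.
We give a short proof by writing down such a metric on $\R^n$.
The distance spheres about the origin are the Euclidean ones, and their area is prescribed exactly.
\end{abstract}

\maketitle

\section{Introduction}

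Consider a connected and geodesically complete Riemannian manifold $M$ with Laplace-Beltrami operator $\Delta=\mathrm{div}\circ\mathrm{grad}$.
Its \emph{heat kernel} $p(t,x,y)$ is the integral kernel of $e^{t\Delta}$.
The total mass $\int_M p(t,x,y)\,dy$ is the probability that Brownian motion started at $x$ has not escaped to infinity by time $t$.

\begin{dfn}
If this mass equals $1$ for all $t>0$ and $x\in M$, then $M$ is \emph{stochastically complete}.
Otherwise it is \emph{stochastically incomplete}.
\end{dfn}

Let $V(x,r)$ be the volume of the closed ball $B(x,r)$ and let $S(x,r)$ be the area of its boundary.
We are concerned with the condition
\begin{equation}\label{eq:crit}
\int^\infty \frac{V(x,r)}{S(x,r)}\,dr \;=\; \infty .
\end{equation}
A \emph{model manifold} is $\R^n$ with a metric of the form $dr^2+f(r)^2g_{S^{n-1}}$, where $g_{S^{n-1}}$ is the round metric of the unit sphere.
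For these manifolds, condition \eqref{eq:crit} at the origin $o$ characterizes stochastic completeness \cite[Prop.~3.2]{G}.
This led Grigor'yan \cite[Problem~9]{G} to ask whether \eqref{eq:crit} forces stochastic completeness in the absence of symmetry.
B\"ar and Bessa \cite[Thm.~1.3]{BB} answered in the negative in all dimensions $n\geq2$.
We prove their theorem in the following slightly sharper form.

\begin{thm}\label{thm:main}
For every $n\geq 2$ there is a smooth Riemannian metric on $\R^n$ which is geodesically complete, is stochastically incomplete, and satisfies \eqref{eq:crit} for $x=o$.
\end{thm}

The examples in \cite{BB} are connected sums of a stochastically incomplete manifold and a much larger model manifold whose area function is constant on a sequence of intervals.
That approach needs a lemma on connected sums, and since the distance spheres are not explicit after gluing, the integral in \eqref{eq:crit} has to be estimated indirectly.
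Examples with one end are then obtained by attaching infinitely many handles.

We keep from \cite{BB} the idea of intervals of constant area, but we place the additional area in one half of $\R^n$ instead of in a second end.
Radial lengths are left unchanged.
Hence the distance from $o$ stays Euclidean, and $S(o,r)$ itself can be made constant on these intervals.
Condition \eqref{eq:crit} then takes one line to check.

The device of altering a stochastically incomplete model on one half only, and testing with a non-radial function on the other half, appears in work of Bessa, Pigola and Setti \cite[Sec.~1]{BPS}.
They use a conformal change in dimension two to obtain a stochastically incomplete surface with the $L^1$-Liouville property.

\section{The parabolic maximum principle}

To detect stochastic incompleteness we use a test of a classical kind, compare \cite{K} and \cite[Thm.~6.2]{G}.
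It is a quantitative form of one half of the characterization by the weak Omori-Yau maximum principle \cite{PRS}.
We include a direct proof.
It uses only the maximum principle for the heat equation on relatively compact open sets and the standard construction of $p$ \cite{D}: as $D$ runs through an exhaustion of $M$ by relatively compact domains with smooth boundary, the Dirichlet heat kernels $p_D$ increase to $p$.

\begin{lemma}\label{lem:test}
Let $\Omega\subset M$ be open.
Suppose that $u\in C^0(\overline\Omega)\cap C^2(\Omega)$ vanishes on $\partial\Omega$ and satisfies $u\leq1$ and $\Delta u\geq1$ on $\Omega$.
Then
$$
\int_M p(1,x,y)\,dy \;\leq\; 1-u(x) \qquad\text{for all } x\in\Omega .
$$
\end{lemma}

\begin{proof}
Let $D$ be as above and let $\phi\in C_c^\infty(D)$ with $0\leq\phi\leq1$.
Let $h(t,x)=\int_D p_D(t,x,y)\phi(y)\,dy$ be the solution of the heat equation on $D$ with initial value $\phi$ and boundary value $0$.
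The function $w:=h+u+t$ satisfies
$$
\frac{\partial w}{\partial t}-\Delta w \;=\; 1-\Delta u \;\leq\; 0
\qquad\text{on } (0,1]\times(\Omega\cap D).
$$
Each of its three summands is at most $1$.
At every point of the parabolic boundary one of them vanishes, because there $x\in\partial D$ or $x\in\partial\Omega$ or $t=0$.
So $w\leq2$ by the maximum principle, and at $t=1$ this reads $h(1,x)\leq1-u(x)$.
Now let $\phi\nearrow1$ and $D\nearrow M$.
\end{proof}

From now on points of $\R^n\setminus\{o\}$ are written as $x=r\theta$ with $r=|x|$ and $\theta\in S^{n-1}$.

\begin{example}\label{ex:half}
Let $n\geq2$.
Consider any geodesically complete metric on $\R^n$ which equals $dr^2+e^{2r^4}g_{S^{n-1}}$ on the half-space $\Omega=\{x_1>1\}$.
On $\Omega$ we have $r>1$ and
$$
\Delta \;=\; \frac{\partial^2}{\partial r^2}+4(n-1)r^3\frac{\partial}{\partial r}+e^{-2r^4}\Delta_{S^{n-1}} .
$$
The function
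$$
u \;:=\; \frac{x_1-1}{r} \;=\; \theta_1-\frac1r
$$
vanishes on $\partial\Omega$ and satisfies $0<u<1$ on $\Omega$.
Since $\Delta_{S^{n-1}}\theta_1=-(n-1)\theta_1$,
$$
\Delta u \;=\; -\frac{2}{r^3}+(n-1)\bigl(4r-e^{-2r^4}\theta_1\bigr) \;\geq\; -2+3(n-1) \;\geq\; 1
\qquad\text{on }\Omega.
$$
By Lemma~\ref{lem:test} the metric is stochastically incomplete, whatever it is outside $\Omega$.
\end{example}

\section{Construction of the metric}\label{sec:constr}

To prove Theorem~\ref{thm:main} we choose smooth functions $a,b:(0,\infty)\to(0,\infty)$ and $\psi:S^{n-1}\to[0,\infty)$ such that
\begin{itemize}
\item
$a(r)=r^{n-1}$ near $0$ and $a(r)=e^{(n-1)r^4}$ for $r\geq1$,
\item
$b\geq a$ everywhere, $b=a$ near $0$, and $b$ is constant on $[2k,2k+1]$ for each integer $k\geq1$,
\item
$\psi$ has mean value $1$ and vanishes on the hemisphere $\{\theta_1\geq0\}$.
\end{itemize}
One possible choice is $b(r)=a(r)+\sum_{k\geq1}\chi(r-2k)\bigl(a(2k+2)-a(r)\bigr)$, where $\chi\geq0$ is smooth, is supported in $(-\frac12,\frac32)$, and equals $1$ on $[0,1]$.
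We put
$$
A(r,\theta) \;:=\; a(r)+\psi(\theta)\bigl(b(r)-a(r)\bigr) \;>\; 0
$$
and
\begin{equation}\label{eq:metric}
g \;:=\; dr^2+A(r,\theta)^{2/(n-1)}\,g_{S^{n-1}} .
\end{equation}

Near $o$ this is the Euclidean metric, so $g$ is a smooth metric on $\R^n$.
Since $g\geq dr^2$ and the rays $r\mapsto r\theta$ have unit speed, the distance from $o$ is $r$.
Thus the balls $B(o,r)$ are the closed Euclidean balls.
They are compact, so $g$ is geodesically complete.

On $\{x_1>1\}$ we have $\psi=0$ and $r>1$, hence $g=dr^2+e^{2r^4}g_{S^{n-1}}$.
By Example~\ref{ex:half}, $g$ is stochastically incomplete.

Finally, let $\omega$ be the area of the unit sphere $S^{n-1}$.
Because $\psi$ has mean value~$1$,
$$
S(o,r) \;=\; \int_{S^{n-1}}A(r,\theta)\,d\theta \;=\; \omega\, b(r).
$$
This is constant on $[2k,2k+1]$.
For $r$ in that interval we therefore have $V(o,r)\geq\int_{2k}^rS(o,\rho)\,d\rho=(r-2k)\,S(o,r)$, and so
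$$
\int_2^\infty\frac{V(o,r)}{S(o,r)}\,dr
\;\geq\; \sum_{k=1}^\infty\int_{2k}^{2k+1}(r-2k)\,dr
\;=\; \sum_{k=1}^\infty\frac12
\;=\; \infty .
$$
Theorem~\ref{thm:main} is proved.
\qed

\section{Concluding remarks}

Our examples are diffeomorphic to $\R^n$, so they have one end without further work.
We close with two variations, neither of which is needed for Theorem~\ref{thm:main}.

\begin{rem}
With longer intervals, \eqref{eq:crit} holds at \emph{every} point.
In Section~\ref{sec:constr} take $b$ to be constant on $[R,5R]$ for $R=10,100,1000,\ldots$ instead.
This affects neither geodesic completeness nor stochastic incompleteness.
Given $x$, consider any such $R\geq d(o,x)$ and put $s:=\omega\,b(R)$.
For $r\in[3R,4R]$ we have $B(o,2R)\subset B(x,r)\subset B(o,5R)$.
Hence $V(x,r)\geq Rs$, and the coarea formula gives
$$
\int_{3R}^{4R}S(x,r)\,dr \;\leq\; V(o,5R)-V(o,2R) \;=\; 3Rs .
$$
Using the Cauchy-Schwarz inequality, as in \cite[Sec.~4]{BB}, we obtain
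$$
\int_{3R}^{4R}\frac{V(x,r)}{S(x,r)}\,dr \;\geq\; Rs\cdot\frac{R^2}{3Rs} \;=\; \frac{R^2}{3},
$$
which implies \eqref{eq:crit}.
\end{rem}

\begin{rem}
B\"ar and Bessa also show that \eqref{eq:crit} is not necessary for stochastic completeness \cite[Sec.~5]{BB}.
Metrics of the form \eqref{eq:metric} show this too.
Let $U$ be the union of the open Euclidean balls of radius $\frac23$ about the points $z_k=((-1)^kk,0,\ldots,0)$, $k\geq2$.
Every sphere about $o$ of radius at least $2$ meets $U$.
Choose a smooth function $\eta\geq0$ on $\R^n$ which is positive exactly on $U$.
Put $A:=r^{n-1}+\lambda(r)\eta$, where $\lambda\geq0$ is smooth and
$$
\lambda(r) \;=\; \frac{3r^2e^{r^3}-\omega r^{n-1}}{\int_{S^{n-1}}\eta(r\theta)\,d\theta}
\qquad\text{for large } r.
$$
As before, $g$ is geodesically complete.
For large $r$ we have $S(o,r)=3r^2e^{r^3}$ and $V(o,r)=e^{r^3}+C$, so \eqref{eq:crit} fails at $o$.

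Now let $\xi$ be a smooth function with compact support in the open unit ball which equals $1$ on $\{|x|\leq\frac34\}$, and put
$$
\gamma(x) \;:=\; |x|+\sum_{k\geq2}\xi(x-z_k)\,(k-|x|).
$$
The summands have disjoint supports and are uniformly bounded in $C^2$.
Hence $\gamma-r$ and the Euclidean Laplacian of $\gamma$ are bounded on $\{r\geq1\}$.
Moreover, $\gamma$ is locally constant near $\overline U$, and $g$ is Euclidean outside $U$.
Thus $\gamma\to\infty$ at infinity and $\Delta\gamma\leq\gamma$ outside a compact set.
By Khas'minskii's test \cite{K}, see also \cite[Sec.~6]{G}, the existence of such a function implies stochastic completeness.
\end{rem}

\end{document}
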